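# The Second- and Third-Order Coding Rates of Discrete Memoryless Channels with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second-order coding rate with feedback of every discrete memoryless channel (DMC), and thereby show that the timid/bold scheme of Wagner, Shende and Altuğ is optimal. If some capacity-achieving input distribution has positive dispersion, the two-term approximation to the logarithm of the optimal code size is accurate to $O(\log\frac{n}{\varepsilon(1-\varepsilon)})$, uniformly in the blocklength $n$ and the error probability $\varepsilon$. For the remaining channels we find the order of the correction. When the capacity-achieving distribution is unique, has positive dispersion, and uses every optimal input letter, we also find the exact coefficient of $\log n$. Feedback can increase this coefficient on channels, such as the Z-channel, for which it leaves the second-order rate unchanged.

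## I. Introduction

Consider fixed-length communication over a DMC whose outputs are returned noiselessly to the encoder. Feedback does not change the capacity [2], so any benefit at a fixed error probability lies in the lower-order terms. Without feedback, the term of order $\sqrt n$ was found by Strassen [3]; see also [4]. For nonsingular channels with positive dispersion, the next term is $\frac12\log n$ [5], [6]. Under a symmetry condition, feedback improves neither term [7, Theorem 15].

Wagner, Shende and Altuğ [1] showed that feedback does improve the $\sqrt n$ term when capacity-achieving input distributions have different dispersions. Their encoder acts as a gambler whose wealth is the information density. It uses the smallest dispersion when ahead and the largest when behind, following a diffusion control of McNamara [8]. They proved a matching converse when all these dispersions are equal and positive. Their general converse, however, lets the gambler choose among the variances of individual input *letters*, and the optimality of timid/bold coding was left open. Later work treats cost constraints [9], [10] and identification [11], where the analogous question is also open. We know of no improvement to the general converse of [1].

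We close this gap using the following observation. A gambler who exceeds the variances of the capacity-achieving distributions leaves a trace in the channel output. Linear programming duality provides an output statistic that records the excess, and we build an auxiliary output distribution that charges quadratically for any drift of this statistic. With wealth $s$ and $t$ rounds to go, excess variance is worth about $|s|/t$ per unit. The net profit is thus of order $\sum (s/t)^2$, which is logarithmic in $n$.

This logarithmic profit can actually be earned. Even when the capacity-achieving distribution is unique, the encoder can perturb it by about $s/t$. It can also reveal its wealth to the receiver in a way that correlates the wealth with the variance. Optimizing the two effects together gives the exact third-order term.

Several ingredients have precedents. Non-product auxiliary output distributions appear in the feedback converses of [1] and [12], and adaptively chosen ones in [13]. Our Taylor expansions are a form of Lindeberg's method. Song [14] obtains the rate $\log n/\sqrt n$ in Peng's central limit theorem under variance uncertainty, for Lipschitz test functions and a prescribed variance range. Our third-order encoder keeps a private variable Gaussian given the outputs, an idea taken from Schalkwijk–Kailath coding [15] and posterior matching [16]. The corresponding converse is modeled on the Kalman filter.

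Section II states three theorems, which are proved in Sections III–V. The Appendix contains the two standard bounds that connect codes to controlled random walks.

## II. Notation, Definitions and Statement of the Results

### A. Notation

The alphabets $\mathcal X,\mathcal Y$ are finite and logarithms are natural. The standard Gaussian distribution function and density are $\Phi$ and $\phi$, and $z^\pm=\max(\pm z,0)$. Expectation over $Y\sim W(\cdot|x)$ is written $\mathbb E_x$. For a process, a prime denotes its value after the next channel use and $\Delta$ denotes its increment. A dot denotes a derivative. The letters $K,c$ denote positive constants that may change from line to line. Symbols introduced within a proof section are local to it.

### B. Definitions

Let $W$ have capacity $C$. After unreachable outputs are deleted, the capacity-achieving output distribution $q^*$ is unique and positive. Put

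$$\xi(x,y)=\log\frac{W(y|x)}{q^*(y)}-C,\qquad d_x=-\mathbb E_x\xi,\qquad \nu_x=\operatorname{Var}_x\xi,\qquad \mathcal X^*=\{x:d_x=0\}.$$

Then $d_x\ge0$, and the set $\Pi$ of capacity-achieving distributions consists of those $P$ supported in $\mathcal X^*$ with $PW=q^*$ [17, Sec. 4.5]. Let $V_{\min}$ and $V_{\max}$ be the extreme values of $\sum_xP(x)\nu_x$ over $\Pi$, attained by $P_{\min}$ and $P_{\max}$. A function on $\mathcal Y$ is *centered* if its $q^*$-mean is zero.

Let $M^*_{\rm fb}(n,\varepsilon)$ be the largest number of equiprobable messages that can be sent in $n$ channel uses with feedback and average error probability at most $\varepsilon$. A *controller* draws $X_k$ from a distribution depending on $(X^{k-1},Y^{k-1})$. Private randomness may be used, since averaging it out leaves the joint law of inputs and outputs unchanged. We write $\xi_k=\xi(X_k,Y_k)$ and $W^n=\prod_{k\le n}W(Y_k|X_k)$.

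If $V_{\max}>0$, put $\beta=\sqrt{V_{\min}/V_{\max}}$ and

$$r(\varepsilon)=\begin{cases}\sqrt{V_{\min}}\,\Phi^{-1}\!\left(\dfrac{\varepsilon(1+\beta)}{2\beta}\right),&0<\varepsilon\le\dfrac{\beta}{1+\beta},\\[2mm] \sqrt{V_{\max}}\,\Phi^{-1}\!\left(\dfrac{\varepsilon(1+\beta)+1-\beta}{2}\right),&\dfrac{\beta}{1+\beta}<\varepsilon<1.\end{cases}$$

For $V_{\min}>0$, this is the rate achieved in [1, Theorem 2].

**Definition 1.** The channel is *regular* if $\Pi=\{P^*\}$, the support of $P^*$ is all of $\mathcal X^*$, and $V:=V_{\max}>0$.

Every binary-input channel with $V_{\max}>0$ is regular. For a regular channel, let $(X,Y)\sim P^*\circ W$, $\sigma=\sqrt V$ and $\zeta=\xi/\sigma$. Use the inner product of $L^2(q^*)$, and set

$$\mathcal H=\{\mathbb E[j(X)\mid Y]:\mathbb Ej(X)=0\}.$$

The rows $W(\cdot|x)$, $x\in\mathcal X^*$, are linearly independent, since otherwise $P^*$ could be perturbed within $\Pi$. Hence $f\mapsto(\mathbb E_xf)_{x\in\mathcal X^*}$ maps $\mathcal H$ bijectively onto the functions of zero $P^*$-mean. It annihilates centered functions orthogonal to $\mathcal H$. Define $a\in\mathcal H$ and $g$ by

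$$\mathbb E_xa=\frac{\nu_x-V}{2\sigma}\quad(x\in\mathcal X^*),\qquad g=\mathbb E[\zeta\mid Y].$$

Let $g_\perp$ be the component of $g$ orthogonal to $\mathcal H$, and put

$$\alpha=\|a\|,\qquad \rho=\|g_\perp\|^2 .$$

The channel is *singular* if $\zeta=g(Y)$ a.s. In that case $g=g_\perp$ and $\rho=1$. Otherwise $\rho\le\|g\|^2<1$.

### C. Statement of results

**Theorem 1 (Timid/bold coding is optimal).** *If $V_{\max}>0$, there is a constant $K$, depending only on $W$, such that for all $n\ge1$ and $0<\varepsilon<1$,*

$$\left|\log M^*_{\rm fb}(n,\varepsilon)-nC-\sqrt n\,r(\varepsilon)\right|\le K\log\frac{n}{\varepsilon(1-\varepsilon)}.$$

*Proof:* See Section III.

The theorem allows $V_{\min}=0$, in which case the second-order rate is positive for every $\varepsilon$. Its uniformity in $\varepsilon$ means that it also covers moderate deviations. The next result treats all other channels.

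**Theorem 2 (Zero dispersion).** *Suppose $V_{\max}=0$ and fix $0<\varepsilon<1$. If $\nu_x=0$ for all $x\in\mathcal X^*$, then $\log M^*_{\rm fb}(n,\varepsilon)=nC+O(1)$. Otherwise $\log M^*_{\rm fb}(n,\varepsilon)-nC$ lies between two positive multiples of $n^{1/3}$ for all large $n$.*

*Proof:* See Section IV.

The second case is that of the exotic channels of [4]. Without feedback, such a gain can occur only for $\varepsilon\ge1/2$ [6]. Theorems 1 and 2 give the second-order rate with feedback of every DMC. For regular channels we can go one term further.

**Theorem 3 (Third-order rate).** *For a regular channel and fixed $0<\varepsilon<1$,*

$$\log M^*_{\rm fb}(n,\varepsilon)=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\Gamma\log n+o(\log n).$$

*Here $\Gamma=\alpha^2/2$ if the channel is singular, and otherwise*

$$\Gamma=\frac12\max_{0\le s\le1}\left(\sqrt{1-\rho s^2}+\alpha s\right)^2=\begin{cases}\frac12(1+\alpha^2/\rho),&\alpha^2(1-\rho)<\rho^2,\\[1mm] \frac12(\sqrt{1-\rho}+\alpha)^2,&\text{otherwise}.\end{cases}$$

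*Proof:* See Section V.

Thus feedback improves the third-order term of a regular nonsingular channel exactly when $\nu_x$ is not constant on $\mathcal X^*$.

**Remark 1.** For the Z-channel with $W(0|0)=1$ and $W(0|1)=1/2$, one has $P^*(1)=2/5$, $V=\frac25(\log 2)^2$, $\rho=0$ and $\alpha=\sqrt V$. Feedback raises the coefficient of $\log n$ from $1/2$ to $\frac12(1+\sqrt V)^2\approx1.034$.

**Remark 2.** We do not determine the coefficient of $\log n$ for channels that are not regular, or the coefficient of $n^{1/3}$ in Theorem 2.

## III. Proof of Theorem 1

Write $\mathcal L=\log\frac{n}{\varepsilon(1-\varepsilon)}$ and $\varepsilon_1=\varepsilon(1-\varepsilon)/(2n)$. We prove two propositions, whose constants depend only on $W$.

**Proposition 1.** *For each $n$ there is a distribution $q_n$ on $\mathcal Y^n$ such that, for every controller and every $\varepsilon$,*

$$\Pr\left[\log\frac{W^n}{q_n(Y^n)}>nC+\sqrt n\,r(\varepsilon)+K\mathcal L\right]\le1-\varepsilon .$$

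**Proposition 2.** *For each $n$ and $\varepsilon$ there is a controller that uses only distributions in $\Pi$ and satisfies*

$$\Pr\Big[\sum_{k\le n}\xi_k<\sqrt n\,r(\varepsilon)-K\mathcal L\Big]\le\varepsilon .$$

### A. Three lemmas

Let $v(s)=V_{\max}$ for $s\le0$ and $v(s)=V_{\min}$ for $s>0$, except that $v\equiv V_{\max}$ if $V_{\min}=0$. Define

$$U(z)=\frac{\sqrt{2/\pi}}{\sqrt{V_{\min}}+\sqrt{V_{\max}}}\int_{-\infty}^ze^{-y^2/(2v(y))}\,dy,\qquad u(t,s)=U(s/\sqrt t).$$

If $V_{\min}>0$, then $U$ is a distribution function and $u$ is the value function of McNamara's problem. If $V_{\min}=0$, then $U(0)=1$ and $r>0$. In both cases $U(-r(\varepsilon))=1-\varepsilon$. Gaussian tail bounds give $\dot r(\varepsilon)\le K/(\varepsilon(1-\varepsilon))$ and

$$r(\varepsilon\pm\varepsilon_1)^2\le K\mathcal L,\qquad |r(\varepsilon\pm\varepsilon_1)-r(\varepsilon)|\le K/n.\tag{1}$$

Throughout this section, $\omega=s/t$, $\varrho=\omega^2+1/t$ and $v=v(s)$.

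**Lemma 1.** *Let $\Xi$ have mean zero, with $|\Xi|\le K_0$. If $\varrho$ is sufficiently small, there is a number $b$ such that*

$$\mathbb E\,u(t-1,s+\Xi+b)=u(t,s),\qquad b=\frac{\omega}{2v}(\mathbb E\Xi^2-v)+O(\varrho).$$

*The constants depend only on $W$ and $K_0$.*

*Proof:* We have $u_t=-\omega u_s/2$ and $u_{ss}=-\omega u_s/v$. The function $s/v(s)$ is Lipschitz, and off $s=0$ the derivatives $u_{sss},u_{st},u_{tt}$ are $O(\varrho)u_s$. Also, $u_s$ changes by a bounded factor over a bounded step. For $|y|\le K_0+1$, Taylor's theorem therefore gives

$$\frac{u(t-1,s+y)-u(t,s)}{u_s(t,s)}=y-\frac{\omega}{2v}(y^2-v)+O(\varrho).$$

Take $y=\Xi+\frac{\omega}{2v}(\mathbb E\Xi^2-v)\pm K\varrho$. For large $K$ and small $\varrho$, the expectation has the sign $\pm$. Apply the intermediate value theorem. ∎

**Lemma 2.** *There are centered functions $a_1,a_2$ such that $\mathbb E_xa_1\ge\nu_x-V_{\max}$ and $\mathbb E_xa_2\ge V_{\min}-\nu_x$ for all $x\in\mathcal X^*$.*

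*Proof:* The maximum of $\sum_xP(x)\nu_x$ over nonnegative vectors $P$ on $\mathcal X^*$ with $PW=q^*$ is $V_{\max}$. By duality there is a function of $q^*$-mean $V_{\max}$ whose $\mathbb E_x$-mean is at least $\nu_x$ on $\mathcal X^*$. Subtract $V_{\max}$ to get $a_1$. For $a_2$, replace $\nu$ by $-\nu$. ∎

The next lemma splits an output statistic into a confined part and a drift that can be charged for.

**Lemma 3.** *Let $a$ be centered. There are $c,K$ such that, for every $n$, one can choose functions $R_k(y^k)$ and $\theta_k(y^{k-1})$ satisfying*

$$R_k=R_{k-1}+a(y_k)-\theta_k,\qquad|\theta_k|\le K,\qquad0\le R_k\le K\sqrt{n-k+1}$$

*for all output sequences, and $\mathbb E\exp(c\sum_{k\le n}\theta_k^2)\le(2n)^K$ when the outputs are i.i.d. $q^*$.*

*Proof:* By scaling, assume $|a|\le1$. Put $\lambda=360$, $b_k=(n-k+16\lambda^2)^{1/2}$ and $R_0=b_0/2$. At a given time let $x_1=R$, $x_2=b-R$ and $m=\min(x_1,x_2)$. Choose the next $\theta$ to be $0$ if $m\ge b/4$. Otherwise choose $-\lambda/m$ if $m=x_1$, and $\lambda/m$ if $m=x_2$.

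We claim that $m\ge\lambda/4$ always. Assuming this at the current time, $|\theta|\le4$. Since $0\le b-b'\le1/b$, each $x_i$ changes by at most $6$. If $x_i<\lambda/2$, then $|\theta|\ge2$ and $x_i$ does not decrease. The claim follows by induction, and it gives the pathwise bounds.

Now let the outputs be i.i.d. $q^*$, and put $F=1/x_1+1/x_2\in[1/m,2/m]$. Given the past, $\mathbb E\Delta x_1=-\theta$ and $\mathbb E\Delta x_2\ge\theta-1/b$. For $|y|\le x/2$ we have $1/(x+y)\le1/x-y/x^2+2y^2/x^3$, so

$$\mathbb E\Delta F\le\theta(x_1^{-2}-x_2^{-2})+145m^{-3}.$$

If $m\ge b/4$, this is at most $2320F/b^2$. Otherwise the larger $x_i$ exceeds $3m$, and the bound is at most $(145-8\lambda/9)m^{-3}\le-87F\theta^2/\lambda^2$. Hence

$$F_k\exp\sum_{j\le k}\left(c\theta_j^2-K/b_{j-1}^2\right)$$

is a supermartingale. Finally, $F_n\ge4/b_n\ge F_0$ and $\sum_j b_{j-1}^{-2}\le K\log 2n$. ∎

### B. Proof of Proposition 1

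Apply Lemma 3 to $a_1$ and $a_2$, obtaining $R_{i,k}$ and $\theta_{i,k}$. Let $\Theta_k=c_0(\theta_{1,k}^2+\theta_{2,k}^2)$, and let $q_n$ be proportional to $\prod_kq^*(y_k)e^{\Theta_k}$. For small fixed $c_0$, Cauchy–Schwarz bounds the normalizing constant by $(2n)^K$. It therefore suffices to show that

$$\Pr\Big[\sum_{k\le n}(\xi_k-\Theta_k)>\sqrt n\,r(\varepsilon)+K\mathcal L\Big]\le1-\varepsilon.\tag{2}$$

We choose $B$ large, then $\omega_0\le1/(10B)$ small, then $A$ large. The constants implied by $O(\cdot)$ depend on none of these. Set

$$t_k=n-k+A\mathcal L,\qquad s_0=-\sqrt{t_0}\,r(\varepsilon+\varepsilon_1).$$

By (1), $|s_0|\le\omega_0t_0$. We construct a walk $s_k$ that *exits upward* if $s_k>\omega_0t_k$ and *exits downward* if $s_k<-\omega_0t_k$. When $V_{\min}=0$, an upward exit means $s_k\ge0$ instead. Let $T$ be the exit time, with $T=n$ if there is no exit.

Put $D_0=1-2B\omega$ and $\varphi(\omega)=\omega/D_0$. Define the convex functions $p_1(z)=z^-/(2v(-1))$ and $p_2(z)=z^+/(2v(1))$. Let $\gamma_i=p_i(\varphi(\omega))$ and $\dot\gamma_i=\dot p_i(\varphi(\omega))\dot\varphi(\omega)$, using a subgradient at zero. Set

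$$G=s-\frac{Bs^2}{t}+\sum_i\gamma_iR_i,\qquad D=D_0+\frac1t\sum_i\dot\gamma_iR_i=D_0+O(t^{-1/2}).$$

Before exit, $D,D_0\in[1/2,2]$. Given the past and the next input $x$, let

$$\Xi=\xi+d_x-\sum_i\gamma_i\,(a_i(Y)-\mathbb E_xa_i),\qquad \Delta s=\Xi/D+b,$$

where $b$ is supplied by Lemma 1 for $\Xi/D$. Then $u(t_k,s_k)$, stopped at $T$, is a nonnegative martingale with mean $1-\varepsilon-\varepsilon_1$.

We next bound $\Delta G$ pathwise. We have

$$\Delta(s^2/t)=2\omega\Delta s+\omega^2+O(1/t),\qquad \Delta\omega=\frac{\Delta s+\omega}{t-1}.\tag{3}$$

Convexity of $p_i$ gives $\Delta\gamma_i\ge\dot\gamma_i\Delta\omega-O(B/t^2)$. Since $0\le R_i=O(\sqrt t)$ and $\Delta\gamma_i\,\Delta R_i=O(1/t)$,

$$\Delta G\ge D\Delta s-B\omega^2+\sum_i\gamma_i(a_i(Y)-\theta_i)-O(\varrho+B/t).$$

Moreover $\mathbb E_x\Xi^2=\nu_x+O(|\omega|)$, so

$$Db=\frac{\omega}{2v}\Big(\frac{\nu_x}{D_0}-vD_0\Big)+O(\varrho)=\frac{\varphi(\omega)}{2v}(\nu_x-v)+B\omega^2\Big(1+\frac1{D_0}\Big)+O(\varrho).$$

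Combining the last two displays gives

$$\Delta G\ge\xi+\Big[d_x+\frac{\varphi(\omega)}{2v}(\nu_x-v)+\sum_i\gamma_i\mathbb E_xa_i\Big]-\sum_i\gamma_i\theta_i+\frac{B\omega^2}{D_0}-O(\varrho+B/t).$$

The bracket is nonnegative. For $x\in\mathcal X^*$ this is Lemma 2, and for other $x$ it holds because $d_x>0$ and $\omega_0$ is small. Also $\gamma_i\theta_i\le c_0\theta_i^2+O(\omega^2)$. For large $B$ we conclude that $\Delta G\ge\xi-\Theta-K/t$. By (1), $G_0\ge-\sqrt n\,r(\varepsilon)-K\mathcal L$. Hence

$$\sum_{k\le T}(\xi_k-\Theta_k)\le G_T+\sqrt n\,r(\varepsilon)+K\mathcal L.\tag{4}$$

There are three cases.

1. At an upward exit, $u\ge1-\varepsilon_1/2$ for large $A$. By the martingale property, this case has probability at most $1-\varepsilon-\varepsilon_1/2$.
2. At a downward exit, $G_T\le s_T/2\le-\omega_0t_T/2$. The remaining $\xi_k$ are bounded and have nonpositive conditional means. By Azuma's inequality, their sum exceeds $\omega_0t_T/2$ with conditional probability at most $e^{-c\omega_0^2A\mathcal L}\le\varepsilon_1/2$.
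3. If there is no exit, then $G_n\le A\mathcal L$.

Together with (4) and $\Theta_k\ge0$, these prove (2). ∎

### C. Proof of Proposition 2

Keep the preceding notation, but start from $s_0=-\sqrt{t_0}\,r(\varepsilon-\varepsilon_1)$. Before exit, draw the input from $P_{\max}$ if $s\le0$ and from $P_{\min}$ otherwise. After exit, use $P_{\min}$. Before exit, $\xi$ then has conditional mean zero and variance $v(s)$ given the past.

Set $D=1+2B\omega$ and $\Delta s=\xi/D+b$, with $b$ from Lemma 1. If $V_{\min}=0$, declare an upward exit when $s_k>-K_1$, where $K_1$ bounds the increments. In all cases $1-u(t_k,s_k)$, stopped at $T$, is a nonnegative martingale with mean $\varepsilon-\varepsilon_1$.

Let $G=s+Bs^2/t$. Lemma 1 gives $Db=-B\omega^2(1+1/D)+O(\varrho)$. By (3), $\Delta G\le\xi+K/t$ for large $B$. Therefore

$$\sum_{k\le T}\xi_k\ge s_T+\sqrt n\,r(\varepsilon)-K\mathcal L.$$

A downward exit has probability at most $\varepsilon-\varepsilon_1/2$. If there is no exit, then $s_n\ge-A\mathcal L$. After an upward exit with $V_{\min}>0$, Azuma's inequality shows that the remaining sum is below $-s_T$ with probability at most $\varepsilon_1/2$. After an upward exit with $V_{\min}=0$, we have $s_T>-K_1$ and the remaining terms vanish. ∎

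### D. Proof of Theorem 1

For the upper bound, combine Proposition 1 at $\varepsilon+\varepsilon_1$ with Lemma 8. For the lower bound, use Proposition 2 at $\varepsilon-\varepsilon_1$, whose controller has i.i.d. $q^*$ outputs. If $\log(W^n/q(Y^n))\ge\gamma$ with probability at least $1-\varepsilon+\varepsilon_1$, Lemma 7 gives a code with $\lceil\varepsilon_1e^\gamma\rceil$ messages. In both directions the additional loss is $\log(1/\varepsilon_1)\le2\mathcal L$, and (1) completes the proof. ∎

## IV. Proof of Theorem 2

Under any $P\in\Pi$ we have $\xi=0$ a.s., so Lemma 7 gives $\log M^*_{\rm fb}\ge nC+\log\varepsilon$. If $\nu_x=0$ on $\mathcal X^*$, then some fixed $\lambda>0$ satisfies $\mathbb E_xe^{\lambda\xi}\le1$ for every $x$. Markov's inequality and Lemma 8 give $\log M^*_{\rm fb}\le nC+O(1)$.

Now suppose $\nu_{x_0}>0$ for some $x_0\in\mathcal X^*$. For the upper bound, put $\lambda=n^{-1/3}$ and use the product output distribution with marginal $q^*(1+\lambda a_1)$. Let $\tilde\xi=\xi-\log(1+\lambda a_1)$. For $x\in\mathcal X^*$, Lemma 2 gives

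$$\mathbb E_x\tilde\xi\le-\lambda\nu_x+K\lambda^2,\qquad\mathbb E_x\tilde\xi^2\le2\nu_x+K\lambda^2.$$

Since $e^y\le1+y+y^2$ for $|y|\le1$, we get $\mathbb E_xe^{\lambda\tilde\xi/2}\le1+K\lambda^3$. For large $n$ this also holds off $\mathcal X^*$, where $d_x>0$. Hence $\Pr[\sum\tilde\xi_k>yn^{1/3}]\le e^{K-y/2}$ for every controller, and Lemma 8 applies.

For the lower bound, fix $P\in\Pi$ and put $\lambda=\delta n^{-1/3}$. Send $x_0$ with probability $\lambda$, and otherwise draw from $P$, until $\sum\xi_k$ reaches $\delta n^{1/3}$. Thereafter use $P$, which freezes the sum. The initial increments are i.i.d. and bounded, with mean zero and variance $\lambda\nu_{x_0}$. By the invariance principle for triangular arrays, the level is reached with probability tending to $2\Phi(-\sqrt{\delta/\nu_{x_0}})$.

Let $q$ be the output law. Its conditional marginals are within $O(\lambda)$ of $q^*$, so $D(q\|(q^*)^n)\le K\delta^2n^{1/3}$. The positive part of $\log(q/(q^*)^n)$ has mean at most this divergence plus one. It therefore exceeds $\delta n^{1/3}/2$ with probability at most $K\delta+o(1)$. For small $\delta$ and large $n$, it follows that $\log(W^n/q)\ge nC+\delta n^{1/3}/2$ with probability at least $1-\varepsilon/2$. Apply Lemma 7. ∎

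## V. Proof of Theorem 3

Fix a small $\delta>0$, and put $\ell=\log n$, $m=\lceil n^\delta\rceil$ and $n_0=n-m$. We analyze the first $n_0$ channel uses precisely and treat the rest with Propositions 1 and 2, at a cost of $O(\delta\ell)$.

At time $k\le n_0$, write $t=n-k$ and $\eta=t^{-1/2}$. The notation $\tilde O$ hides powers of $\ell$, so $\tilde O(\eta)=o(1)$. A quantity is *negligible* if it is $O(n^{-p})$ for every $p$. Choose a unit vector $\hat a\in\mathcal H$ with $a=\alpha\hat a$. Put $h(s)=\sqrt{1-\rho s^2}+\alpha s$.

### A. Two estimates

Both halves of the proof use a score $L$ and a function $Z$ of the past outputs. Write

$$z=\eta L/\sigma,\qquad w=\eta Z,\qquad\psi=\eta\phi(z)/\sigma.$$

For centered functions $f,\kappa$ and a number $\lambda$, consider the update

$$\Delta L=\xi-\log(1+\eta wf(Y)),\qquad\Delta Z=\kappa(Y)+\lambda\eta w.\tag{5}$$

Let $Q$ be a polynomial of degree at most two in $(z,w)$ with time-dependent coefficients. Assume that these coefficients, and their first two derivatives in $\log t$, are $O(\ell)$. Our test function is

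$$H=\Phi(z)+\psi Q.$$

If $|z|\ge\ell-1$ and $w$ is polynomially bounded in $n$, then $H-\mathbf 1\{z>0\}$ is negligible. With $\gamma=\langle g,\kappa\rangle$, define

$$\begin{aligned}A&=-wf-za+Q_w\kappa,\\ \mathcal R&=\tfrac12\|f\|^2w^2+\langle g,f\rangle zw+\tfrac{\sigma}{6}\mathbb E[\zeta^3](z^2-1),\\ \mathcal AQ&=-\tfrac z2Q_z+\big((\lambda+\tfrac12)w-\gamma z\big)Q_w+\tfrac12Q_{zz}+\gamma Q_{zw}+\tfrac12\|\kappa\|^2Q_{ww}.\end{aligned}$$

**Lemma 4.** *If $z,w=\tilde O(1)$ and $x\in\mathcal X^*$, then under (5),*

$$\mathbb E_x\Delta H=\psi\big(\eta\,\mathbb E_xA+\eta^2B_x+\tilde O(\eta^3)\big).$$

*Here $B_x$ is a polynomial in $z$, $w$ and the coefficients of $Q$ and $t\partial_tQ$, and*

$$\bar B:=\sum_xP^*(x)B_x=\mathcal R+\mathcal AQ-t\partial_tQ.$$

*Proof:* As functions of $(t,L)$, both $\Phi(z)$ and $\psi$ solve the heat equation. Up to errors $\tilde O(\eta^3)$, Taylor's theorem gives

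$$\begin{aligned}\frac{\Delta\Phi(z)}{\psi}&=\sigma\zeta-\eta\Big[wf+\frac{\sigma z}{2}(\zeta^2-1)\Big]+\eta^2\Big[\frac{w^2f^2}{2}+zw\zeta f+\frac\sigma6(z^2-1)(\zeta^3-3\zeta)\Big],\\ \frac{\psi'}{\psi}&=1-\eta z\zeta+\eta^2\Big[\frac{zwf}{\sigma}+\frac12(z^2-1)(\zeta^2-1)\Big],\\ \Delta z&=\eta\zeta+\eta^2\Big(\frac z2-\frac{wf}{\sigma}\Big),\qquad\Delta w=\eta\kappa+\eta^2\Big(\lambda+\frac12\Big)w.\end{aligned}$$

Substitute these into $\Delta H=\Delta\Phi(z)+(\psi'-\psi)Q+\psi'\Delta Q$. At orders $1$ and $\eta$, use $\mathbb E_x\zeta=0$ and $\frac\sigma2\mathbb E_x(\zeta^2-1)=\mathbb E_xa$. To average the order-$\eta^2$ term, use $\mathbb E\zeta^2=1$, $\mathbb Ef=0$, $\mathbb E\zeta f=\langle g,f\rangle$ and $\mathbb E\zeta\kappa=\gamma$. ∎

**Lemma 5.** *There is $K_2$, depending only on $W$, such that the following holds for large $n$. Let $m\le t\le n$, $|z|\le\ell$ and $0\le y\le\ell^3$. For every controller of length $t$,*

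$$\Pr\big[L-y+\log(W^t/q_t)-tC>0\big]\le\Phi(z)+\psi\big(K_2(\log t+z^2)-y\big).$$

*For i.i.d. $P^*$ inputs and an independent standard exponential variable $\mathcal E$,*

$$\Pr\Big[L+\sum_{k\le t}\xi_k>\mathcal E\Big]\ge\Phi(z)-K_2\psi(\log t+z^2).$$

*For $|z|>\ell$, both bounds hold with right side $\mathbf 1\{z>0\}$, up to a negligible error.*

*Proof:* Here $r=\sigma\Phi^{-1}$, and $\log\frac{t}{\Phi(v)\Phi(-v)}\le K(\log t+v^2)$. Apply Proposition 1 with error parameter $\Phi(v)$, where

$$-v=z+\eta\big(K(\log t+z^2)-y\big)/\sigma$$

and $K$ is large. Linearizing $\Phi$ gives the first bound. For the second, apply Proposition 2 with $-v=z-K\eta(\log t+z^2)/\sigma$, noting that its controller is i.i.d. $P^*$, and use $\Pr[\mathcal E>\log t+z^2]\le K\psi$. The last assertion follows by monotonicity in $L$. ∎

### B. Converse

*Step 1: parameters.* Suppose first that the channel is nonsingular. Let $s$ maximize $h$ on $[0,1]$, taking $s=0$ if $\alpha=0$; otherwise $s>0$. Write

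$$\tau=\sqrt{1-\rho s^2},\qquad h=h(s),\qquad\mu=h\dot h(s)=h(\alpha-\rho s/\tau).$$

Optimality gives $\mu\ge0$ and $s\mu=\mu$. Since $h-s\dot h=1/\tau$, we have $h^2=1+s\alpha/\tau+\mu$. Choose

$$\kappa=-\tau\hat a+sg_\perp,\qquad f=-s(a+g_\perp),\qquad\lambda=-1-\langle\kappa,f\rangle=-\tau h,$$

$$Q_0=k_0z^2+\frac\alpha\tau\Big(\frac s2w^2-zw\Big).$$

Then $\|\kappa\|=1$, and for $Q=Q_0$ the function $A$ is orthogonal to $\mathcal H$. Thus $\mathbb E_xA=0$ on $\mathcal X^*$. Direct computation gives

$$\mathcal Az^2=1-z^2,\qquad\mathcal A(zw)=\lambda zw+\gamma(1-z^2),\qquad\mathcal Aw^2=(2\lambda+1)w^2-2\gamma zw+1.$$

The coefficients of $zw$ and $w^2$ in $\mathcal R+\mathcal AQ_0$ are therefore

$$\Big\langle g,f-\frac{s\alpha}\tau\kappa\Big\rangle+\alpha h=\mu,\qquad\frac{s^2}2(\alpha^2+\rho)+\frac{s\alpha}\tau\Big(\frac12-\tau h\Big)=-\frac\mu2.$$

The remaining terms are $s\alpha/(2\tau)$ plus a multiple of $1-z^2$. Choosing $k_0$ to make that multiple $\mu/2$, we get

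$$\mathcal R+\mathcal AQ_0=\Gamma-\tfrac12-\tfrac\mu2(z-w)^2.\tag{6}$$

For a singular channel, take $\kappa=g$, $f=-(a+g)$, $\lambda=-1-\langle\kappa,f\rangle=0$ and $Q_0=k_0z^2$. Then $\mathbb E_xA=(w-z)\mathbb E_xa$ on $\mathcal X^*$. A suitable $k_0$ gives

$$\mathcal R+\mathcal AQ_0=\Gamma-\tfrac12\qquad\text{when }w=z.\tag{7}$$

In both cases $Q_0\ge-Kz^2$. Set

$$Q=Q_0+(\Gamma-\tfrac12+\delta)\log t+c_1\Big(\log m+\frac mt(z^2-1)\Big).$$

The last term is annihilated by $\mathcal A-t\partial_t$. Choose $c_1$, independently of $\delta$, so that for large $n$ we have $Q\ge K_2(\log m+z^2)+1$ at $t=m$. Start from

$$L_0=-\sqrt{nV}\,\Phi^{-1}(\varepsilon)-\big(\Gamma-\tfrac12+(c_1+2)\delta\big)\ell,\qquad Z_0=L_0/\sigma.$$

*Step 2: the auxiliary output measure.* Update $Z$ by (5). Define $\Lambda$ and a vector $N\in\mathbb R^{\mathcal Y}$, both initially zero, by

$$\Delta\Lambda=\log(1+\eta wf(Y)),\qquad\Delta N=\mathbf 1_Y-q^*-m^{-1/2}N,$$

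where $\mathbf 1_Y$ is the unit vector at $Y$. Let $T_1$ be the first time that $|w|>\ell^2$, $\|N\|_\infty>\ell^2m^{1/4}$, or $|\Lambda|>\ell^6$. Let $q$ have conditional marginals $q^*(1+\eta wf)$ until $T_1$, and $q^*$ afterward.

Under $q$, and until $T_1$, the following hold.

- The process $Z/t$ is a martingale with increments $O(1/t)$, by the choice of $\lambda$.
- Each coordinate of $N$ is $O(\ell^2)$ plus a weighted sum of bounded martingale differences whose squared weights total at most $m^{1/2}$.
- The conditional means of the increments of $\Lambda$ total $O(\ell^5)$, as do the squares of their bounds.

Azuma's inequality gives $q(T_1\le n_0)\le Kne^{-c\ell^4}$. With $q_t$ from Proposition 1, put $q^{(k)}(y^n)=q(y^k)q_{n-k}(y_{k+1}^n)$ and

$$\tilde q=q^{(n_0)}+\frac1n\sum_{k<n_0}\big(1+e^{\ell^3}\mathbf 1\{T_1=k\}\big)q^{(k)}.$$

This measure has mass at most $3$ for large $n$.

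*Step 3: a supermartingale.* Fix any controller. Let $J_k$ count its inputs outside $\mathcal X^*$, and let $d$ be half the minimum of $1$ and the positive $d_x$. Put

$$L_k=L_0+\sum_{j\le k}\xi_j-\Lambda_k+dJ_k.$$

Let $T$ be the earliest of $n_0$, $T_1$, and the first time that $J_k\ge\ell^3$.

In the singular case, $\upsilon:=Z-L/\sigma=\Lambda/\sigma+O(J)=\tilde O(1)$ until $T$, and $w-z=\eta\upsilon$. An input in $\mathcal X^*$ changes $\upsilon$ by $\tilde O(\eta)$. In the nonsingular case, set $\upsilon=0$. In both cases $\eta\,\mathbb E_xA=\eta^2\upsilon\,\mathbb E_xa$ on $\mathcal X^*$. By (6) and (7), $\bar B\le-\delta+o(1)$ when $|z|\le\ell$.

Choose $b\in\mathcal H$ with $\mathbb E_xb=B_x-\bar B+\upsilon\mathbb E_xa$ on $\mathcal X^*$, and set

$$\hat H=H-\psi\eta^2\sum_yb(y)N(y).$$

Suppose $k<T$ and $|z|\le\ell$. The subtracted term is $o(\psi)$. For $x\in\mathcal X^*$, the vector $\psi\eta^2b$ changes by $\psi\tilde O(\eta^3)$ in one step. The subtracted term therefore changes by $\psi\eta^2(b(Y)+\tilde O(m^{-1/4}))$, and Lemma 4 gives

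$$\mathbb E_x\Delta\hat H=\psi\eta^2(\bar B+o(1))\le0.$$

For $x\notin\mathcal X^*$, a first-order expansion gives $\mathbb E_x\Delta\hat H=\psi(d-d_x+o(1))\le0$. When $|z|>\ell$, the increment is negligible. Hence $\mathbb E\hat H_T\le\hat H_0+o(1/n)$.

*Step 4: conclusion.* Put $y=0$ if $T=n_0$ and $y=d\ell^3/2$ otherwise. By the definitions of $\tilde q$ and $L$,

$$L_0+\log\frac{W^n}{\tilde q}-nC\le L_T-y+\log\frac{W^{n-T}}{q_{n-T}}-(n-T)C,$$

where the ratio on the right refers to the symbols after time $T$. By Lemma 5, the conditional probability that this is positive is at most $\hat H_T$, up to a negligible error. For $T=n_0$ this uses the choice of $c_1$. For $T<n_0$ it uses $Q\ge-K\ell^2$ on $|z|\le\ell$ and $y\gg\ell^2$.

Finally, $\hat H_0=1-\varepsilon-\psi_0(\delta\ell+O(1))$, where $\psi_0\asymp n^{-1/2}$. Thus, for large $n$,

$$\Pr[\log(W^n/\tilde q)>nC-L_0]\le1-\varepsilon-n^{-1/2}.$$

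Lemma 8 gives $\log M^*_{\rm fb}\le nC-L_0+\frac12\ell+\log3$. Letting $\delta\downarrow0$ proves the converse.

### C. Achievability

We use a quantile estimate.

**Lemma 6.** *Let $v\ge\sqrt m/2$. Let $\Xi$ have mean zero and be bounded by a constant, and let $G\sim N(0,v-\operatorname{Var}\Xi)$ be independent of it. The increasing map from $N(0,v)$ to the law of $G+\Xi$, and its inverse, move points of size $\tilde O(\sqrt v)$ by $\tilde O(1/v)$.*

*Proof:* For $x=\tilde O(\sqrt v)$, Taylor's theorem gives

$$\mathbb E\,\Phi\Big(\frac{x-\Xi}{\sqrt{v-\operatorname{Var}\Xi}}\Big)=\Phi\Big(\frac x{\sqrt v}\Big)+\frac{\phi(x/\sqrt v)}{\sqrt v}\,\tilde O(1/v)=\Phi\Big(\frac{x+\tilde O(1/v)}{\sqrt v}\Big).$$

The first-order term has mean zero, and the second-order term cancels the change of variance. ∎

*Step 1: the controller.* Assume for now that the channel is nonsingular. Fix $s\in(0,1)$, and put $p=s^{-2}-1$, $\tau=\sqrt{1-\rho s^2}$ and $h=h(s)$. Let $n_1$ be the largest integer for which

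$$v_0:=p(n-n_1)-(1-\|g\|^2)n_1\ge\sqrt m.$$

Both $n_1$ and $n-n_1$ are of order $n$, and $v_0=\sqrt m+O(1)$. During the first $n_1$ uses take $f=0$ and $\kappa=g$. Afterward take

$$f=-sh\,\hat a,\qquad\kappa=-(\tau/s)\hat a+g_\perp,$$

so that $\|\kappa\|^2=1+p$. Always set $\lambda=-\langle\kappa,f\rangle$ and $\Delta v=1-\|\kappa\|^2$. Then $v_k=p(n-k)$ for $k\ge n_1$, $v_k\le p(n-k)$ throughout, and $\sum_{k\le n_0}1/v_k=O(\ell)$. Since $f,\kappa-g\in\mathcal H$, there are functions $j_1,j_2$ of zero $P^*$-mean with

$$\mathbb E[j_1(X)|Y]=f,\qquad\mathbb E[j_2(X)|Y]=\kappa-g.$$

Start from $L_0=-\sqrt{nV}\Phi^{-1}(\varepsilon)+O(\ell)$, specified below, and $Z_0=L_0/\sigma$. Update by (5). Let $T$ be the first $k\ge n_1$ at which $|w|>\ell^2$ or $k=n_0$. This stopping time depends only on the outputs. After $T$, the inputs are i.i.d. $P^*$.

Until $T$, the controller keeps a private variable $R_k$ whose conditional law given $Y^k$ is exactly $N(0,v_k)$. It draws $R_0$ at random. At each step let $P=P^*(1+\eta wj_1)$ and $\bar j=j_2-\mathbb E_Pj_2$, and proceed as follows.

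1. Map $R$ increasingly to a variable $\tilde R$ with the law of $G+\bar j(X)$, where $X\sim P$ and $G\sim N(0,v-\operatorname{Var}_Pj_2)$ are independent. Draw the channel input from the conditional law of $X$ given $G+\bar j(X)=\tilde R$.
2. Given all outputs including the new one, $\tilde R+\zeta(X,Y)$ is a Gaussian plus an independent bounded variable. Denote its conditional mean by $\mu(Y)$ and its conditional variance by $v+\chi(Y)$. Map it increasingly to $R'\sim N(0,v')$.

Given the past outputs, the input has law $P$, so the output has law $q^*(1+\eta wf)$. Consequently the true output law $q$ satisfies

$$\log\frac{W^n}{q(Y^n)}=nC-L_0+L_T+\sum_{k>T}\xi_k.\tag{8}$$

*Step 2: $R$ tracks the part of the score hidden from the receiver.* Suppose $k<T$ and $|R|\le\ell\sqrt v$. By Lemma 6 and Bayes' rule, the input law given the controller's entire past is

$$P(x)\big(1+R\bar j(x)/v+\tilde O(1/v)\big).\tag{9}$$

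We have $\mu=\kappa+\tilde O(\eta)$ and $\mathbb E_{PW}\mu=0$. Since $\mathbb E_x\zeta=0$, the law of total variance gives

$$\mathbb E_{PW}\chi=\mathbb E_{P\circ W}\zeta^2-\mathbb E_{PW}\mu^2=\Delta v+\tilde O(\eta).$$

Applying Lemma 6 to both maps, and rescaling in the second, we obtain

$$\Delta R=\zeta-\mu(Y)-\frac R{2v}(\chi(Y)-\Delta v)+\tilde O(1/v).$$

Thus $E:=L/\sigma-Z-R$ satisfies

$$\Delta E=-\frac{\log(1+\eta wf)}\sigma+(\mu-\kappa-\lambda\eta w)+\frac R{2v}(\chi-\Delta v)+\tilde O(1/v).$$

Each of the three displayed functions of $Y$ is $\tilde O(v^{-1/2})$ and has $PW$-mean $\tilde O(1/v)$. The middle one has mean exactly zero by the choice of $\lambda$. By (9), their means given the entire past are also $\tilde O(1/v)$.

Since $E_0=-R_0$ and $\sum1/v_k=O(\ell)$, Azuma's inequality and the Gaussian tails of $R_k$ show that, outside an event of negligible probability,

$$|R_k|\le\ell\sqrt{v_k},\qquad|E_k|\le m^{1/3}\qquad\text{for all }k\le T.\tag{10}$$

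Write $y=z-w$. For $n_1\le k<T$, as long as (10) holds, we have $y=O(\ell)$ and (9) becomes

$$P^*(x)\Big(1+\eta\big[wj_1(x)+yj_2(x)/p+\tilde O(m^{-1/6})\big]\Big).$$

*Step 3: a submartingale.* Average Lemma 4 over this input law. The result is

$$\mathbb E\Delta H=\psi\eta^2\big(\bar B+\langle wf+y(\kappa-g)/p,\,A\rangle+o(1)\big)=\psi\eta^2\big(\mathcal R_1+\mathcal A_1Q-t\partial_tQ+o(1)\big),$$

where

$$\mathcal R_1=\mathcal R-\langle wf+y(\kappa-g)/p,\ wf+za\rangle,\qquad\mathcal A_1=\mathcal A+\langle wf+y(\kappa-g)/p,\ \kappa\rangle\,\partial_w.$$

Let $D=\mathbb E(\zeta-\kappa)^2=2+p-2\gamma$, which is positive by nonsingularity. In the coordinates $(z,y)$, the operator $\mathcal A_1$ has drifts $-z/2$ and $-(1-\gamma)z-Dy/(2p)$. Its covariance entries are $1$, $1-\gamma$ and $D$. Hence

$$\begin{aligned}\mathcal A_1(z^2-1)&=-(z^2-1),\\ \mathcal A_1(zy)&=-(1-\gamma)(z^2-1)-\Big(\frac12+\frac D{2p}\Big)zy,\\ \mathcal A_1(y^2-p)&=-2(1-\gamma)zy-\frac Dp(y^2-p).\end{aligned}$$

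On the span of $z^2-1$, $zy$ and $y^2-p$, the operator is triangular with negative diagonal. Modulo this span, $w^2\equiv1+p$, $zw\equiv1$ and $yw\equiv-p$. Therefore

$$\mathcal R_1\equiv-\frac{1+p}2\|f\|^2+\langle\kappa-a,f\rangle=\frac{h^2}2=:\Gamma_s.$$

Let $Q$ solve the finite-dimensional linear equation

$$t\partial_tQ=\mathcal R_1+\mathcal A_1Q-\delta,\qquad Q|_{t=m}=-K_2(\log m+z^2).$$

By the negative diagonal, $Q$ equals $(\Gamma_s-\delta)\log(t/m)-K_2\log m$ plus a polynomial with bounded coefficients, and it satisfies the assumptions of Lemma 4. With this choice, $H$ is a submartingale from time $n_1$ until $T$ or the first failure of (10). Since $H$ is polynomially bounded in $n$, we obtain $\mathbb EH_T\ge\mathbb EH_{n_1}-o(1/n)$.

*Step 4: conclusion.* Set

$$L_0=-\sqrt{nV}\,\Phi^{-1}(\varepsilon)-\big((\Gamma_s-\delta)(1-\delta)-(K_2+1)\delta\big)\ell.$$

The first $n_1$ inputs are i.i.d. $P^*$. At time $n_1$, the Berry–Esseen theorem gives $\mathbb E\Phi(z)=\Phi(z_0)+O(n^{-1/2})$ and $\mathbb E\psi=\psi_0+O(1/n)$. Also $\mathbb E(z^2+w^2)=O(1)$. Thus

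$$\mathbb EH_{n_1}=1-\varepsilon+\psi_0(\delta\ell+O(1)).$$

If $T<n_0$ and (10) holds, then $|z_T|>\ell$. Lemma 5 therefore gives, for large $n$,

$$\Pr\Big[L_T+\sum_{k>T}\xi_k>\mathcal E\Big]\ge\mathbb EH_T-o(1/n)\ge1-\varepsilon.$$

Since $\Pr[\mathcal E\ge x]=\min(1,e^{-x})$, (8) and Lemma 7 yield a code with $\lceil e^{nC-L_0}\rceil$ messages and error probability at most $\varepsilon$. Let $\delta\downarrow0$ and take the supremum over $s$.

For a singular channel, $L$ is itself a function of the outputs and no private variable is needed. Take $n_1=0$, $w=z$ and $f=-a$, and draw the input from $P^*(1+\eta zj_1)$ until $T$. Equation (8) still holds. Let $Q$ depend only on $z$ and $t$, so that the update of $Z$ plays no role in Lemma 4. Then $\mathcal A_1=\mathcal A$ and

$$\mathcal R_1=\tfrac12\alpha^2z^2+\tfrac\sigma6\mathbb E[\zeta^3](z^2-1)\equiv\tfrac12\alpha^2$$

modulo $z^2-1$. Steps 3 and 4 apply with $\Gamma_s=\alpha^2/2$. ∎

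## Appendix

The following are feedback versions of standard bounds [4]; compare [1, Lemmas 14 and 15].

**Lemma 7 (Achievability).** *For any controller with output law $q$ and any integer $M\ge1$, there is a feedback code with $M$ messages and average error probability at most*

$$\mathbb E\min\{1,(M-1)\,q(Y^n)/W^n\}.$$

*Proof:* For each message, independently generate a tree of inputs indexed by output histories, according to the controller. Decode by maximum likelihood. Given the transmitted input and the output $y^n$, the likelihood of any other message has mean $q(y^n)$. By Markov's inequality, it is at least $W^n$ with probability at most $q(y^n)/W^n$. Apply the union bound and choose a code no worse than the average. ∎

**Lemma 8 (Converse).** *Let $\tilde q$ be a positive measure on $\mathcal Y^n$ with total mass $|\tilde q|$. A feedback code with $M$ messages and average error probability at most $\varepsilon$ induces a controller for which, for every $\gamma$,*

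$$1-\varepsilon\le\Pr\big[\log(W^n/\tilde q(Y^n))>\gamma\big]+|\tilde q|\,e^\gamma/M.$$

*Proof:* The controller is the conditional law of $X_k$ given $(X^{k-1},Y^{k-1})$. The probability of decoding correctly while $W^n\le e^\gamma\tilde q(Y^n)$ is at most $M^{-1}\sum_ie^\gamma\tilde q(\mathcal D_i)$, where the decoding regions $\mathcal D_i$ are disjoint. ∎
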